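\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ODE}[theorem]{The ODE}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sd}{\mathsf d}

\title[Optimal rates for Bessel and Dunkl processes]{Optimal rates in the limit theorems for Bessel and Dunkl processes of large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The empirical measures of Bessel processes of types $A_{N-1}$ and $B_N$ are approximated for large $N$ by free convolutions. We determine the order of the error. For all $N$, all times and all multiplicities $k\in]0,\infty]$, the expected Kolmogorov distance, maximized over the starting points, agrees up to universal constants with $\min\{1,N^{-1}(1+k^{-1/2}\log N+k^{-1})\}$. In particular it is $O(1/N)$ for frozen processes, and the limit theorems hold without moment conditions as soon as $Nk\to\infty$. For Dunkl processes of type B we describe the non-symmetric limits by subordination and obtain the optimal rate $N^{-1/2}$ for each fixed $k$.
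\end{abstract}

\maketitle

\section{Introduction}

Multivariate Bessel processes for the root systems $A_{N-1}$ and $B_N$ model $N$ repelling particles on $\R$ and on $[0,\infty[$. Voit and Woerner \cite{VW} showed, for a fixed interaction strength and under moment conditions on the starting data, that the empirical distributions of the particles converge to measures given by free convolutions. In this paper we find the order of the error simultaneously in all parameters, with no condition on the starting data.

We first fix the notation. In type A the multiplicity is $k>0$, the state space is $\{x_1\ge\dots\ge x_N\}$, and we put
$$n:=N,\qquad a:=0,\qquad h_i(x):=\sum_{j\ne i}\frac1{x_i-x_j}.$$
In type B the multiplicity is $(\nu k,k)$ with $\nu\ge0$, the state space is $\{x_1\ge\dots\ge x_N\ge0\}$, and we put
$$n:=2N,\qquad a:=\frac{\nu}{2N},\qquad h_i(x):=\sum_{j\ne i}\frac{2x_i}{x_i^2-x_j^2}+\frac{\nu}{x_i}.$$
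The Bessel process, divided by $\sqrt{kn}$, is the diffusion $(\xi_t)_{t\ge0}$ with generator
\begin{equation}\label{gen}
\mathcal Lf=\frac1{2kn}\Delta f+\frac1n\sum_{i=1}^Nh_i\,\partial_if
\end{equation}
on functions invariant under the Weyl group; see \cite{CL,CGY,De}. We include the frozen case $k=\infty$, where $\xi$ solves an ODE \cite{VW2}. The starting point $x=\xi_0$ is deterministic and arbitrary. Let $\mu_{N,t}$ be the empirical measure of the $n$ points $\xi_t^i$ in type A and $\pm\xi_t^i$ in type B.

Let $\mu_{sc,R}$ be the semicircle law on $[-R,R]$, and $\mu_{MP,c,t}$ the Marchenko-Pastur law with R-transform $ct/(1-tz)$. For $\mu\in M^1(\R)$, assumed even in type B, define $T_t\mu\in M^1(\R)$ by
\begin{align*}
T_t\mu&=\mu_{sc,2\sqrt t}\boxplus\mu&&\text{in type A},\\
(T_t\mu)^2&=\mu_{MP,2a,t}\boxplus(\mu_{sc,2\sqrt t}\boxplus\mu)^2,\quad T_t\mu\text{ even},&&\text{in type B},
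\end{align*}
where the square denotes the image under $v\mapsto v^2$. These are the limits found in \cite{VW}. With the Kolmogorov distance $d_K$ we study
$$\sd_t:=d_K(\mu_{N,t},\mu_t),\qquad\text{where}\quad\mu_t:=T_t\mu_{N,0}.$$
Unless stated otherwise, $c,C>0$ are universal constants which may change from line to line. We write $\ell:=\log(N+1)$.

We now state the main results, beginning with the frozen case.

\begin{theorem}\label{frozen}
Let $k=\infty$. In both types, for all $N\ge1$, $\nu\ge0$, $t>0$ and all starting points,
$$\frac1{2n}\le\sd_t\le\frac CN.$$
\end{theorem}

In type A this says that, for every real-rooted polynomial $p$ of degree $N$, the counting function of the zeroes of $\exp(-\frac t{2N}\frac{d^2}{dz^2})p$ differs by a bounded number from its prediction by free probability. For general $k$ we have:

\begin{theorem}\label{main}
In both types, for all $N\ge1$, $k\in]0,\infty]$, $\nu\ge0$ and $t>0$,
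\begin{equation}\label{twosided}
c\,\varepsilon_{N,k}\le\sup_x\E\,\sd_t\le C\,\varepsilon_{N,k},\qquad
\varepsilon_{N,k}:=\min\Bigl\{1,\frac1N\Bigl(1+\frac{\log N}{\sqrt k}+\frac1k\Bigr)\Bigr\}.
\end{equation}
Moreover, for every starting point and every $\lambda\ge0$,
\begin{equation}\label{tail}
\PP\Bigl(\sup_{0<r\le t}(r/t)^{1/4}\sd_r>\frac CN\Bigl(1+\frac1k+\sqrt{\frac{\ell(\ell+\lambda)}k}\Bigr)\Bigr)\le e^{-\lambda}.
\end{equation}
\end{theorem}

\begin{corollary}\label{lln}
Let $k$ and $\nu$ depend on $N$ with $Nk\to\infty$, and in type B let $\nu/(2N)$ converge to some $a<\infty$. If $\mu_{N,0}$ tends weakly to any probability measure $\mu$, then $d_K(\mu_{N,t},T_t\mu)\to0$ a.s.\ for each $t>0$.
\end{corollary}

This contains Theorems 1.1--1.4 of \cite{VW}. The condition $Nk\to\infty$ cannot be weakened; see Lemma \ref{lowhot} and \cite{NTT}.

Dunkl processes $(\xi_t)_{t\ge0}$ of type B live on $\R^N$ and have additional jumps by reflections; see Section 6. Here we put $\rho_{N,t}:=\frac1N\sum_i\delta_{\xi_t^i}$. Let $G_\mu(z):=\int(z-v)^{-1}d\mu(v)$ denote the Stieltjes transform on the upper half plane $\HH$. For $\rho\in M^1(\R)$ with even part $\mu$, let
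\begin{equation}\label{omega}
\omega_2:=z-tG_{T_t\mu}(z),\qquad\omega_1:=\omega_2-2at/z.
\end{equation}
We shall see that there is a probability measure $U_t\rho$ with
\begin{equation}\label{U}
G_{U_t\rho}(z)=\int\frac{\omega_2+v}{\omega_1\omega_2-v^2}\,d\rho(v)\qquad(z\in\HH).
\end{equation}

\begin{theorem}\label{dunkl}
Let $\kappa>0$ and $p\ge6$. There is $C=C(\kappa,p)$ such that for all $N\ge1$, $k\in]0,\infty]$, $0\le\nu\le\kappa N$, $t>0$ and all starting points in $\R^N$,
$$\bigl\|\bigl(d_K(\rho_{N,t},U_t\rho_{N,0})-C(Nk)^{-2/3}\bigr)_+\bigr\|_{L^p}\le CN^{-1/2}.$$
Consequently, if $Nk\to\infty$, $\nu/(2N)\to a$, and $\rho_{N,0}$ tends weakly to any $\rho\in M^1(\R)$, then $d_K(\rho_{N,t},U_t\rho)\to0$ a.s.
\end{theorem}

For $k\ge N^{-1/4}$ the resulting rate $N^{-1/2}$ is optimal. We do not claim that the term $(Nk)^{-2/3}$, which dominates for smaller $k$, is optimal.

We next compare with earlier work. For convergence without a rate in type A see \cite{RS,CL,AGZ}; in the frozen case Fujie \cite{F} removed all moment conditions. For type B see also \cite{HM,CM}. The closest quantitative result known to us is the rigidity theorem of Huang and Landon \cite{HL}. It concerns type A with $k\ge1/2$, bounded starting data and short times, allows a confining potential, and locates the particles up to $(\log N)^{3+\epsilon}$ indices. Related estimates for the edges and the support are given in \cite{AH,HX}. The sharp order $\log N/N$ is known for $\beta$-ensembles with fixed $\beta$ \cite{BMP,BLZ}, which covers the start in the origin in type A.

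The Dunkl limits were described in \cite{VW} by PDEs and a local solution formula, and (\ref{U}) is a global form of that solution. For $a=0$, $U_t\rho$ is the image of $\rho$ under Biane's Markov kernel \cite{B2}. Wang \cite{W} recently obtained this kernel for a tagged particle of the frozen Dunkl process of type A.

Like \cite{HL}, we use characteristics. Random characteristics appear in work of von Soosten and Warzel \cite{SW}, and the function $\Theta$ below corresponds to the correction of the mean computed by Bender \cite{Be}. Logarithmic losses are avoided as follows. We follow the logarithmic potential along the \emph{average} of the empirical and the limiting velocity field, which makes the equation for the error linear. We then choose the time and the scale in terms of the Kolmogorov distance itself. At this scale the random and the deterministic characteristic stay at bounded hyperbolic distance, and no bootstrap is needed.

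Section 2 treats the deterministic flow, Sections 3 and 4 the upper bounds, Section 5 the lower bounds, and Section 6 the Dunkl processes.

\section{A family of ODEs and the free convolutions}

We treat both types together; in type A all terms containing $a$ are omitted. Let $L_\mu(z):=\int\log(z-v)\,d\mu(v)$, and write $L_r,G_r$ for $L_{\mu_r},G_{\mu_r}$. Primes denote derivatives in $z$, and $y:=\Im z$. By Propositions 2.9 and 4.7 and Theorems 2.10 and 4.8 of \cite{VW}, with the substitution $G_r(z)=zG_{\mu_r^2}(z^2)$ in type B,
\begin{equation}\label{pde}
\partial_rG=-GG'-aG'/z+aG/z^2,\qquad\partial_rL=-\tfrac12G^2-aG/z.
\end{equation}
The second equation follows from the first since $L=\log z+O(1/z)$ at infinity.

We use the functions
$$P_r(z):=\int\frac{d\mu_r(v)}{|z-v|^2}=-\frac{\Im G_r(z)}y,\qquad\Psi_r(z):=y^2P_r(z)\le1.$$
In type A we put $J:=\Psi$. In type B we put
$$Q_r(z):=\int\frac{d\mu_r(v)}{|z^2-v^2|^2},\qquad J:=2y^2|z|^2Q.$$
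As $\mu_r$ is even in this case,
\begin{equation}\label{even}
P=\int\frac{|z|^2+v^2}{|z^2-v^2|^2}\,d\mu_r(v),\qquad\Im(G/z)=-2y\,\Re z\,Q.
\end{equation}
Thus $J\le2\Psi$ in both types.

We give $\HH$ the hyperbolic metric $|dz|/y$. Holomorphic self-maps of $\HH$ are contractions. By Harnack's inequality, each of $y$, $y/|z|^2$, $P_r$, $\Psi_r$ changes by a bounded factor between points at bounded distance.

\begin{ODE}
For $s>0$ and $z\in\HH$, the characteristic ending at $(s,z)$ is the solution of
$$\dot z_r=G_r(z_r)+a/z_r,\qquad z_s=z.$$
Its height $y_r:=\Im z_r$ satisfies $\dot y=-y(P+a/|z|^2)$. Hence the solution exists on $[0,s]$, $y_r$ decreases, and $z\mapsto z_r$ is a holomorphic self-map of $\HH$. In type B the imaginary axis, and so each open quadrant, is invariant. Functions written without arguments are evaluated at $(r,z_r)$.
\end{ODE}

\begin{lemma}\label{char}
\begin{enumerate}
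\item[\rm(1)] Along a characteristic,
$$\dot P=P^2+\frac{4a(\Re z)^2}{|z|^2}Q,\qquad\frac d{dr}\log J=-\frac J{y^2}-\frac{4ay^2}{|z|^4}.$$
In particular $J$ decreases, and
\begin{equation}\label{ints}
\int_0^s\frac{dr}{y_r^2}\le\frac1{J_s(z)},\quad\int_0^sP\,dr\le\log\Bigl(1+\frac s{y_s^2}\Bigr),\quad\int_0^s\frac{4ay_r^2}{|z_r|^4}dr\le\log\frac2{J_s(z)}.
\end{equation}
\item[\rm(2)] Let $\omega_1,\omega_2$ be as in (\ref{omega}) with $t=s$ and $\mu=\mu_0$. In type A, $z_0=\omega_2$ and $G_s(z)=G_0(\omega_2)$. In type B,
\begin{equation}\label{sub}
z_0^2=\omega_1\omega_2,\qquad G_s(z)=\int\frac{d\mu_0(v)}{\omega_1-v^2/\omega_2}.
\end{equation}
\item[\rm(3)] We have $\Psi_s(z)\le y/\sqrt s$ and $2as\Psi_s(z)\le|z|^2$. In particular, $\mu_s$ has a density bounded by $1/(\pi\sqrt s)$.
\end{enumerate}
\end{lemma}

The equations in (2) are those of Biane \cite{B1} and of Dozier and Silverstein \cite{DS}.

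\begin{proof}
By (\ref{pde}), $\dot G=aG/z^2$. In type A, $G$ is thus constant, and the identities in (1) and (2) follow at once.

In type B we may assume by symmetry and continuity that $\phi:=\arg z\in]0,\pi/2[$. With $g:=G/z$ and $E:=G^2+2aG/z$, differentiation gives
\begin{equation}\label{cons}
\dot g=-g^2,\qquad\tfrac d{dr}z^2=2zG+2a,\qquad\tfrac d{dr}(zG)=E,\qquad\dot E=0.
\end{equation}
So $z_r^2$ is a polynomial in $r$ of degree at most $2$. Its expansion at $r=s$ gives $z_0^2=\omega_1\omega_2$. Also $g_0=g_s/(1-sg_s)=G_s(z)/\omega_2$, which proves (\ref{sub}).

The formula for $\dot P$ follows from $\dot P=P(P+a/|z|^2)-a\Im(G/z^2)/y$, (\ref{even}), and
$$-\Im(G/z^2)=\frac y{|z|^2}\int\frac{3(\Re z)^2-y^2-v^2}{|z^2-v^2|^2}\,d\mu_r(v).$$
Next, $J=|\Im g|\cdot|z|^2\cdot\tan\phi$. The logarithmic derivatives of the three factors are
$$-2\Re g,\qquad2\Re g+2a\cos(2\phi)/|z|^2,\qquad-2|z|^2Q-2a/|z|^2,$$
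and their sum is as claimed.

In both types (\ref{ints}) now follows from $\frac d{dr}J^{-1}\ge y^{-2}$, $\frac d{dr}P^{-1}\le-1$ and $J\le2$. Finally, (2) gives $|G_s|\le1/\Im\omega_1$, where $\Im\omega_1=y+s|\Im G_s|+2asy/|z|^2$. This proves (3).
\end{proof}

The trivial bound $|G'|\le P$ estimates the next integral only by a logarithm. Its imaginary part is in fact bounded.

\begin{lemma}\label{Theta}
The harmonic function $\Theta_s(z):=\Im\int_0^sG_r'(z_r)\,dr$ satisfies $|\Theta_s|\le8$ and $|\nabla\Theta_s|\le C/y$ on $\HH$.
\end{lemma}

\begin{proof}
In type A, $\exp\int_0^rG'=\partial z_r/\partial z_0=1+rG_0'(z_0)$. This is a linear function of $r$ without zeroes in $[0,s]$, so its argument changes by at most $\pi$. In type B, the ODE and its variational equation give
$$z_0\exp\int_0^r(G'+G/z)=z_r\frac{\partial z_r}{\partial z_0}=\frac12\frac{\partial(z_r^2)}{\partial z_0}.$$
By (\ref{cons}) this is a polynomial in $r$ of degree at most $2$. It has no zeroes in $[0,s]$, so its argument changes by at most $2\pi$. In the first quadrant, $\dot\phi=\Im(G/z)+\Im(a/z^2)$ is a sum of two nonpositive terms, whence $\int_0^s|\Im(G/z)|\le\pi/2$. Thus $|\Theta_s|\le8$, by symmetry on all of $\HH$. The second claim is the gradient estimate for bounded harmonic functions.
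\end{proof}

\section{A pathwise estimate and the frozen Bessel processes}

Let $L^N,G^N,P^N,Q^N$ be formed with $\mu_{N,r}$ instead of $\mu_r$, and put
$$D_r:=L_r^N-L_r,\qquad u_r:=\Im D_r.$$
Then $D_0=0$. If $F^N,F$ are the distribution functions of $\mu_{N,r},\mu_r$, then $u_r/\pi$ is the Poisson integral of $F-F^N$, and $D_r'(z)=\int(F-F^N)(v)(z-v)^{-2}dv$. This and integration by parts give
\begin{equation}\label{basic}
|u_r|\le\pi\sd_r,\quad|D_r'|\le\frac{\pi\sd_r}y,\quad|D_r''|\le\frac{4\sd_r}{y^2},\quad|P_r^N-P_r|\le\frac{2\sd_r}{y^2}.
\end{equation}

Put $b:=\frac1{2n}(\frac1k-1)$, and let $\chi=0$ in type A and $\chi=1$ in type B. Denote the $n$ atoms of $\mu_{N,r}$ by $v_\alpha$. The drift of $v_\alpha$ is $\frac1n\bigl(\sum_{\gamma\ne\alpha}(v_\alpha-v_\gamma)^{-1}+\chi(\nu-\frac12)/v_\alpha\bigr)$. Symmetrization in $\alpha,\gamma$ therefore yields
\begin{equation}\label{LL}
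\mathcal LL^N=-\tfrac12(G^N)^2-a\,\frac{G^N}z+b\,(G^N)'+\frac\chi{2n}\frac{G^N}z.
\end{equation}
Subtracting (\ref{pde}), we see that the drift of $D_r(z)$ is
$$-V_rD_r'+b\,(G^N_r)'+\frac\chi{2n}\frac{G_r^N}z,\qquad\text{where}\quad V_r:=\tfrac12(G_r^N+G_r)+\frac az.$$

We thus consider the random ODE $\dot Z_r=V_r(Z_r)$. Since $\Im V<0$, its backward flow $\Phi_{r,s}:Z_s\mapsto Z_r$ $(r\le s)$ consists of injective holomorphic self-maps of $\HH$. For deterministic $w\in\HH$, the forward solution with $Z_0=w$ is adapted. As long as it stays in $\HH$, It\^o's formula gives
\begin{equation}\label{ito}
u_s(Z_s)=M_s^w+\Im\int_0^s\Bigl(b\,(G_r^N)'(Z_r)+\frac\chi{2n}\frac{G_r^N(Z_r)}{Z_r}\Bigr)dr.
\end{equation}
Here $M^w$ is a continuous local martingale, which vanishes for $k=\infty$, and
\begin{equation}\label{bracket}
\langle M^w\rangle_s=\frac1{kn}\int_0^s|\nabla_x\Im L^N|^2dr\le\frac2{kn^2}\int_0^sP_r^N(Z_r)\,dr.
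\end{equation}
Only smooth invariant functions of $\xi$ occur, so collisions for small $k$ play no role.

The following variant of Esseen's smoothing argument selects the scale.

\begin{lemma}\label{interval}
Let $\alpha,\beta$ be compactly supported probability measures, where $\beta$ has no atoms, and let $\theta:=d_K(\alpha,\beta)>0$. There is a compact interval $I$ with $\beta(I)=\theta/4$ such that
$$|\Im(L_\alpha-L_\beta)(z)|\ge\theta\qquad\text{whenever}\quad[\Re z-6y,\Re z+6y]\subset I.$$
If $\alpha,\beta$ are even, one can take $I\subset[0,\infty[$.
\end{lemma}

\begin{proof}
Let $f$ be the distribution function of $\alpha$ minus that of $\beta$, and choose $v$ with $|f(v)|\ge3\theta/4$. Let $I$ be an interval of $\beta$-mass $\theta/4$ with left endpoint $v$ if $f(v)>0$, and with right endpoint $v$ otherwise. By monotonicity, $f$ has constant sign on $I$ and $|f|\ge\theta/2$ there. Seen from $z$, the Poisson measure of $\R\setminus I$ is at most $1/9$. This gives the lower bound $\pi(\frac89\cdot\frac\theta2-\frac\theta9)\ge\theta$. In the even case $f$ is odd a.e., so $0$ is not interior to $I$, and we may replace $I$ by $-I$.
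\end{proof}

The process and the flow $T_t$ have the same Brownian scaling, so we take $t=1$. Put $\sd^*:=\sup_{0<r\le1}r^{1/4}\sd_r$. For each path choose $s\in]0,1]$ with $s^{1/4}\sd_s\ge\sd^*/2$, and put $\theta:=\sd_s$. As $\mu_r$ has no atoms, $\sd_r\ge1/(2n)$ for $r>0$. Hence
\begin{equation}\label{worst}
\sd^*\le2\theta,\qquad\theta\ge\frac1{2n},\qquad s\ge(4n)^{-4},\qquad\sd_r\le2(s/r)^{1/4}\theta\quad(r\le s).
\end{equation}
Apply Lemma \ref{interval} to $\mu_{N,s},\mu_s$. Let $z^*$ be the point above the midpoint of $I$ at height $|I|/20$, and let $\mathcal B$ be the disc with center $z^*$ and radius $|I|/40$. For $z\in\mathcal B$ and $v\in I$ we have $|z-v|\le|I|$, and in type B also $|z+v|\le4|z|$. Therefore, with a universal $c_0>0$,
\begin{equation}\label{disc}
|u_s(z)|\ge\theta,\qquad J_s(z)\ge2c_0\theta\ge c_0/n\qquad(z\in\mathcal B).
\end{equation}

\begin{proposition}\label{path}
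Let $z\in\mathcal B$, let $z_r$ be the characteristic ending at $(s,z)$, and let $Z_r:=\Phi_{r,s}(z)$. Then:
\begin{enumerate}
\item[\rm(1)] The hyperbolic distance of $z_r$ and $Z_r$ is at most $C$ for all $r\le s$, and $\int_0^s\sd_r(\Im Z_r)^{-2}dr\le C$.
\item[\rm(2)] The integral term in (\ref{ito}) is at most $C(1+1/k)/n$ in absolute value.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $(s/r)^{1/4}$ decreases in $r$, while $y_r^{-2}$ increases. Chebyshev's integral inequality, (\ref{worst}), (\ref{ints}) and (\ref{disc}) thus give
\begin{equation}\label{key}
\int_0^s\frac{\sd_r}{y_r^2}\,dr\le\frac83\,\theta\int_0^s\frac{dr}{y_r^2}\le\frac{8\theta}{3J_s(z)}\le C.
\end{equation}
The curve $q\mapsto\Phi_{r,q}(z_q)$, $q\in[r,s]$, joins $z_r$ and $Z_r$. Its derivative is
$$\Phi_{r,q}'(z_q)\bigl(\dot z_q-V_q(z_q)\bigr)=-\tfrac12\Phi_{r,q}'(z_q)D_q'(z_q).$$
As $\Phi_{r,q}$ is a contraction, the hyperbolic length of the curve is at most $\int_r^s|D_q'(z_q)|/(2y_q)\,dq$. This is bounded by (\ref{basic}) and (\ref{key}). Hence $\Im Z_r$ and $y_r$ are comparable, and (1) follows.

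By definition, the derivative of $\Theta$ along a deterministic characteristic is $\Im G'$. The velocity $V$ differs from $G+a/z$ by $D'/2$, so
$$\Bigl|\frac d{dr}\Theta_r(Z_r)-\Im G_r'(Z_r)\Bigr|\le\tfrac12|D_r'||\nabla\Theta_r|\le\frac{C\sd_r}{(\Im Z_r)^2}.$$
Since $(G^N)'=G'+D''$, Lemma \ref{Theta}, (\ref{basic}) and (1) show that
$$\Bigl|\Im\int_0^s(G_r^N)'(Z_r)\,dr\Bigr|\le8+C\int_0^s\frac{\sd_r\,dr}{(\Im Z_r)^2}\le C.$$
In type B, $Z_r$ stays in the first quadrant, where $\frac d{dr}\arg Z_r=\Im(V/Z)\le\frac12\Im(G^N/Z)\le0$ by (\ref{even}). Thus $\int_0^s|\Im(G^N/Z)|\,dr\le\pi$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frozen}]
The lower bound was noted above. For $k=\infty$, (\ref{ito}) holds for all $w$ with $M^w=0$. Hence $\sd_1\le2\theta\le2|u_s(z^*)|\le C/n$ by (\ref{worst}), (\ref{disc}) and Proposition \ref{path}.
\end{proof}

\section{The upper bound for Bessel processes of types A and B}

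For $k<\infty$ the point $\Phi_{0,s}(z^*)$ is random, and we must replace it by a point of a deterministic net. Call $(s,z)$ \emph{admissible} if $(4n)^{-4}\le s\le1$ and $J_s(z)\ge c_0/n$. By Lemma \ref{char}(3), then $\Im z\ge e^{-C\ell}$. The \emph{level} of $z$ is the least integer $j\ge0$ with $\Im z\le2^j$. All distances in the next lemma are hyperbolic.

\begin{lemma}\label{net}
For each $K\ge1$ there are $K'=K'(K)$ and deterministic sets $W_j\subset\HH$ $(j\ge0)$ with $|W_j|\le e^{K'\ell}$ and the following property. If $(s,z)$ is admissible of level $j$, then every point within distance $K$ of $z_0$ is within distance $e^{-K\ell}$ of $W_j$.
\end{lemma}

\begin{proof}
As $J$ decreases, $\Psi_r(z_r)\ge c_0/(2n)$ for $r\le s$. For $r\in[s/2,s]$, Lemma \ref{char}(3) then gives $|\dot y|/y=P+a/|z|^2\le e^{C\ell}$. So a fixed grid of $e^{C\ell}$ times contains some $r\le s$ with $y_s\le y_r\le2y_s$. For this $r$, the point $z_r$ lies in
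$$S_{r,j}:=\{z:\ \Psi_r(z)\ge c_0/(2n),\ \Im z\in I_j\},$$
where $I_0=[e^{-C\ell},2]$ and $I_j=[2^{j-1},2^{j+1}]$ for $j\ge1$.

We have $\int_\R\Psi_r(v+iy)\,dv=\pi y$. By Harnack's and Markov's inequalities, the unit neighborhood of $S_{r,j}$ thus has hyperbolic area at most $Cn\ell$. Hence $S_{r,j}$ is covered by $Cn\ell$ unit balls. The map $z_r\mapsto z_0$ is a contraction, so $z_0$ lies in one of $e^{C\ell}$ deterministic unit balls which do not depend on $(s,z)$. Let $W_j$ be the union of $e^{-K\ell}$-nets of the concentric balls of radius $K+1$.
\end{proof}

\begin{proof}[Proof of (\ref{tail})]
We keep the notation of Section 3. By (\ref{worst}) and (\ref{disc}), $(s,z)$ is admissible for all $z\in\mathcal B$. For such $z$, (\ref{basic}), Proposition \ref{path}(1), Harnack's inequality and (\ref{ints}) give
\begin{equation}\label{logs}
\int_0^s\Bigl(P_r^N(Z_r)+P_r(Z_r)+\frac{2a(\Im Z_r)^2}{|Z_r|^4}\Bigr)dr\le C\ell.
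\end{equation}
Let $j$ be the level of $z^*$. Since also $P_r^N(Z_r)\le(\Im z)^{-2}$, we get
\begin{equation}\label{var}
\int_0^sP_r^N(Z_r)\,dr\le C\ell\,4^{-j}\qquad(z\in\mathcal B).
\end{equation}

We next show that $\Phi:=\Phi_{0,s}$ does not contract $\mathcal B$ too much. For $z=z^*$ the variational equation gives
$$\frac{\Im z^*\,|\Phi'(z^*)|}{\Im\Phi(z^*)}=\exp\Bigl(-\int_0^s\Bigl(\Re V_r'(Z_r)+\frac{|\Im V_r(Z_r)|}{\Im Z_r}\Bigr)dr\Bigr).$$
Because $|G'|\le P$ and $|z|^{-2}-\Re z^{-2}=2y^2/|z|^4$, the integrand is bounded above by that in (\ref{logs}). So the left side is at least $e^{-C\ell}$. By Koebe's $1/4$-theorem, $\Phi(\mathcal B)$ contains the closed hyperbolic ball of radius $e^{-K\ell}$ around $\Phi(z^*)$, for a universal $K$. Enlarging $K$, we may assume by Proposition \ref{path}(1) that $\Phi(z^*)$ is within distance $K$ of $z_0^*$.

Lemma \ref{net} now provides $w\in W_j$ and $z\in\mathcal B$ with $\Phi(z)=w$. Almost surely, (\ref{ito}) holds for all of the countably many points of the nets. By (\ref{disc}), Proposition \ref{path}(2), (\ref{bracket}) and (\ref{var}),
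$$\sd^*\le2\theta\le2|M_s^w|+\frac Cn\Bigl(1+\frac1k\Bigr),\qquad\langle M^w\rangle_s\le\frac{C\ell\,4^{-j}}{kn^2}.$$
A continuous local martingale starting in $0$ satisfies
$$\PP\bigl(\exists r:\ |M_r|\ge m,\ \langle M\rangle_r\le v\bigr)\le2e^{-m^2/(2v)}.$$
Take $m^2=K''\ell(\ell+\lambda)/(kn^2)$ and sum over all $j$ and $w\in W_j$. The result is at most
$$\sum_{j\ge0}2e^{K'\ell}\exp\bigl(-cK''4^j(\ell+\lambda)\bigr)\le e^{-\lambda}$$
for a sufficiently large universal $K''$. This proves (\ref{tail}).
\end{proof}

The upper bound in (\ref{twosided}) follows by integration in $\lambda$ and $\sd_t\le1$.

\begin{proof}[Proof of Corollary \ref{lln}]
If $Nk\to\infty$, then (\ref{tail}) with $\lambda=2\ell$ and the Borel-Cantelli lemma give $\sd_t\to0$ a.s. Free convolution is weakly continuous on $M^1(\R)\times M^1(\R)$ \cite{BV}. Hence $T_t\mu$ is weakly continuous in $(\mu,a)$, and $\mu_t\to T_t\mu$. The density bound of Lemma \ref{char}(3) passes to the limit, so the convergence holds in $d_K$.
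\end{proof}

\section{The lower bound}

We already know that $\sd_t\ge1/(2n)$. We produce the other two terms of $\varepsilon_{N,k}$ in type A and then pass to type B. In type A, It\^o's formula along a deterministic characteristic reads
\begin{equation}\label{det}
u_1(z_1)=M_1+b\,\Theta_1(z_1)+\Im\int_0^1\bigl(bD_r''-\tfrac12(D_r')^2\bigr)(z_r)\,dr,
\end{equation}
where $M$ is a martingale with bounded bracket. For the start in $0$ we have $z_r=z_0+r/z_0$.

\begin{lemma}\label{lowhot}
In type A with $k\le1/2$ and start in $0$, $\E\,\sd_1\ge c\min\{1,1/(Nk)\}$.
\end{lemma}

\begin{proof}
Take $z_0=2e^{i\pi/4}$. Then $y_r\ge1$ and $\Theta_1(z_1)=\arg(1+i/4)\ne0$. By scaling, all $\sd_r$ have the same law. Taking expectations in (\ref{det}) and using (\ref{basic}) and $\sd_r\le1$, we get $b\le C(1+b)\E\,\sd_1$. As $b\ge1/(4Nk)$, the claim follows.
\end{proof}

We shall use the following decoupling. For every $k>0$, the process solves the SDE with drift $h/n$ and noise $dB/\sqrt{kn}$, in type B at least while it stays away from $0$; see \cite{CL,De}. Split the particles into blocks, and let $\tilde\xi$ be the solution with the same start and noise in which only the terms $1/(x_i-x_j)$ within blocks are kept. The drift of $\tilde\xi$ is the gradient of a concave function. Hence $\frac d{dt}\|\xi-\tilde\xi\|$ is at most the norm of the omitted terms. If the blocks start at mutual distances of order $R$, and in type B also at distance of order $R$ from $0$, these terms are $O(1/R)$ until some particle has moved by $cR$. Thus $\xi_t-\tilde\xi_t\to0$ in probability as $R\to\infty$, for fixed $N,k,\nu,t$.

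\begin{lemma}\label{lowlog}
There is a universal $K$ such that in type A, if $\log N/\sqrt k\ge K(1+1/k)$, then $\sup_x\E\,\sd_1\ge c\log N/(N\sqrt k)$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\log N\ge2K$ and $k\ge(\log N)^{-2}$. Put $m:=\lfloor\sqrt N\rfloor$, which is large if $K$ is.

We first consider the system with $m$ particles starting in $0$. By (\ref{tail}), the event $\Omega_0:=\{\sd^*\le m^{-3/4}\}$ has probability at least $1-1/m$. Take the characteristic ending at $z_1=im^{-1/4}$. It is purely imaginary, with $y_r=m^{-1/4}+(1-r)/y_0$ and $1\le y_0\le2$. Hence $\int_0^1r^{-1/2}y_r^{-2}dr\le Cm^{1/4}$. On $\Omega_0$, (\ref{det}) and (\ref{basic}) give
\begin{equation}\label{uM}
|u_1(z_1)-M_1|\le\frac Cm\Bigl(1+\frac1k\Bigr)\le\frac{C\log m}{Km\sqrt k}.
\end{equation}
Moreover,
$$km^2\langle M\rangle_1=\int_0^1\!\!\int\frac{y_r^2}{(v^2+y_r^2)^2}\,d\mu_{m,r}(v)\,dr.$$
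On $\Omega_0$, replacing $\mu_{m,r}$ by the semicircle law $\mu_r$ changes this by at most $\int_0^12\sd_ry_r^{-2}dr\le Cm^{-1/2}$. After the replacement the inner integral is at most $P$, and it is at least $c/y_r$ for $r\ge1/2$. So $c_1\log m\le km^2\langle M\rangle_1\le\log m$ on $\Omega_0$, with a universal $c_1>0$.

Write $m\sqrt k\,M$ as a time change of a Brownian motion $\beta$. For a small universal $\gamma>0$ and large $m$,
\begin{multline*}
\PP\bigl(\beta\ge\gamma\log m\text{ on }[c_1\log m,\log m]\bigr)\\
\ge\PP\bigl(\beta_{c_1\log m}\ge2\gamma\log m\bigr)\,\PP\Bigl(\inf_{[0,\log m]}\beta\ge-\gamma\log m\Bigr)\ge m^{-1/4}.
\end{multline*}
The same holds for $-\beta$. Put $\eta:=\gamma\log m/(2m\sqrt k)$. For large $K$, (\ref{uM}) shows that each of the events $\{\pm u_1(z_1)\ge\eta\}$ has probability at least $m^{-1/4}-1/m\ge m^{-1/2}$. Therefore $Y:=\Im L_{\mu_{m,1}}(z_1)$ satisfies
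\begin{equation}\label{anti}
\PP(|Y-\alpha|\ge\eta)\ge m^{-1/2}\qquad\text{for every }\alpha\in\R.
\end{equation}

We return to $N$ particles. Start $m$ of them in each of the points $R,2R,\dots,mR$, and the others in $(m+1)R$. At time $t=N/m$, the first $m$ blocks of the decoupled system are shifted independent copies of the $m$-particle system at time $1$. Hence, as $R\to\infty$,
$$u_t(jR+z_1)-\frac mN(Y_j-\alpha_{j,R})\to0\quad\text{in probability}\qquad(1\le j\le m),$$
with independent copies $Y_j$ of $Y$ and deterministic numbers $\alpha_{j,R}$. By (\ref{anti}), $\max_j|Y_j-\alpha_{j,R}|\ge\eta$ with probability at least $1-(1-m^{-1/2})^m\ge1/2$. Since $|u_t|\le\pi\sd_t$, we get $\E\,\sd_t\ge cm\eta/N$ for large $R$. Scaling to time $1$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in (\ref{twosided})]
In type A, Lemma \ref{lowhot} and $\sd_t\ge1/(2N)$ give the lower bound $c\min\{1,(1+1/k)/N\}$. This suffices unless Lemma \ref{lowlog} applies, and then that lemma gives the claim.

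For type B, fix a starting point $x$ of type A with the measures $\mu_r^A$ and distances $\sd_r^A$. Start the process of type B in $x+(R,\dots,R)$ and let $R\to\infty$. By decoupling with a single block, $\xi_t-(R,\dots,R)$ converges in law to the process of type A at time $t/2$. By (\ref{sub}), every limit point $g$ of $2G_t(R+z)$ satisfies $g=G_{\mu_0^A}(z-tg/2)$ and $\Im g\le0$. So the characteristic of type A starting in $z-tg/2$ reaches $z$ at time $t/2$, and $g=G_{\mu^A_{t/2}}(z)$. Thus the restriction of $2\mu_t$ to $[0,\infty[$, shifted by $-R$, tends weakly to the atomless measure $\mu^A_{t/2}$. It follows that $\E\,\sd_t\to\frac12\E\,\sd^A_{t/2}$.
\end{proof}

\section{Limit theorems for Dunkl processes of type B}

Let $\sigma_i$ change the sign of $x_i$, let $\sigma_{ij}$ exchange $x_i$ and $x_j$, and put $\sigma_{ij}^-:=\sigma_i\sigma_j\sigma_{ij}$. The Dunkl process of type B, divided by $\sqrt{kn}$, has the generator
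\begin{align*}
\mathcal Df(x)=\mathcal Lf(x)&+\frac1n\sum_{i<j}\Bigl(\frac{f(\sigma_{ij}x)-f(x)}{(x_i-x_j)^2}+\frac{f(\sigma_{ij}^-x)-f(x)}{(x_i+x_j)^2}\Bigr)\\
&+\frac a2\sum_i\frac{f(\sigma_ix)-f(x)}{x_i^2};
\end{align*}
see \cite{RV,CGY}. Its jumps are given by these reflections, and its ordered absolute values form the Bessel process. For $k=\infty$ we allow any c\`adl\`ag solution of the martingale problem with these two properties. The even part of $\rho_{N,t}$ is thus $\mu_{N,t}$, and we keep the previous notation.

\begin{lemma}\label{exist}
Let $\rho\in M^1(\R)$ have even part $\mu$, and let $t>0$. Then (\ref{U}) defines a probability measure $U_t\rho$ with even part $T_t\mu$. It has a density bounded by $2/(\pi\sqrt t)$ and is weakly continuous in $(\rho,a)$.
\end{lemma}

\begin{proof}
Equation (\ref{sub}) extends to all even $\mu$ by weak continuity. Let $S$ be the right side of (\ref{U}). By (\ref{omega}) and (\ref{sub}),
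$$S+\frac az=\int\frac{(\omega_1+\omega_2)/2+v}{\omega_1\omega_2-v^2}\,d\rho(v)+\frac a{\omega_2}.$$
The integrand equals $e^T\bigl(\begin{smallmatrix}\omega_1&-v\\-v&\omega_2\end{smallmatrix}\bigr)^{-1}e$ with $e=(1,1)^T/\sqrt2$, and $\Im\omega_1,\Im\omega_2\ge y$. So it has negative imaginary part, is bounded by $1/y$, and is asymptotic to $1/z$ as $z=iy\to i\infty$. Hence $S+a/z$ is the Stieltjes transform of a positive measure of mass $1+a$.

Reflecting $\rho$ reflects this measure. By (\ref{sub}) its even part is therefore $T_t\mu+a\delta_0$, so its atom in $0$ has mass exactly $a$. Removing this atom gives $U_t\rho$, and $U_t\rho\le2T_t\mu$. Continuity follows from (\ref{U}) and that of $T_t$.
\end{proof}

The Stieltjes transform of the odd part of $\rho_{N,r}$ is
$$H_r^N(z):=\frac1N\sum_i\frac{\xi_r^i}{z^2-(\xi_r^i)^2}.$$
By (\ref{U}) and (\ref{sub}), that of the odd part of $U_s\rho_{N,0}$ is $H_s(z):=H_0^N(z_0)$.

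\begin{lemma}\label{odd}
We have
$$\mathcal DH^N=-\Bigl(G^N+\frac az-\frac1{2nz}\Bigr)(H^N)'+b\,(H^N)''.$$
The martingale part of $H^N(z)$ has jumps of size at most $C/(Ny)$, and its predictable bracket has density at most
$$\frac CN\Bigl((P^N)^2+aQ^N+\frac{P^N}{kNy^2}\Bigr).$$
\end{lemma}

\begin{proof}
For $f=\sum_i\varphi(x_i)$ and $\Gamma(x,v):=(\varphi(v)-\varphi(x)-(v-x)\varphi'(x))/(v-x)^2$,
$$n\mathcal Df=\frac1{2k}\sum_i\varphi''(x_i)+\sum_{i\ne j}\bigl(\Gamma(x_i,x_j)+\Gamma(x_i,-x_j)\bigr)+2\nu\sum_i\Gamma(x_i,-x_i).$$
For $\varphi(x)=(z-x)^{-1}$ we have $\Gamma(x,v)=(z-x)^{-2}(z-v)^{-1}$. Thus $S:=G^N+H^N$ satisfies
$$\mathcal DS=-G^NS'-\Bigl(a-\frac1{2n}\Bigr)\Bigl(\frac{S'}z-\frac{G^N}{z^2}\Bigr)+bS''.$$
Subtracting the $z$-derivative of (\ref{LL}) gives the first claim.

The reflections $\sigma_{ij}$ do not change $H^N$. The reflection $\sigma_i$ changes it by $\frac2N|x_i|/|z^2-x_i^2|$ in modulus, and $\sigma_{ij}^-$ by at most
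$$\frac{|x_i+x_j|}N\Bigl(\frac1{|z-x_i||z+x_j|}+\frac1{|z+x_i||z-x_j|}\Bigr).$$
Squaring and summing with the jump rates gives the first two terms of the bound. The third bounds $|\nabla_xH^N|^2/(kn)$. Finally, each summand of $H^N$ is bounded by $1/(Ny)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dunkl}]
Let $t=1$. Constants may now depend on $\kappa$ and $p$. Put $\epsilon:=\frac CN(1+1/k+\ell/\sqrt k)$, with $C$ so large that $\epsilon\ge|b|+1/n+1/(kN)$ and, by (\ref{tail}), $\Omega_0:=\{\sd^*\le\epsilon\}$ has probability at least $1-N^{-p}$. Put
$$\eta:=N^{-1/2}+\epsilon^{2/3}\le C\bigl(N^{-1/2}+(Nk)^{-2/3}\bigr).$$
We may assume that $\eta\le1$.

We first fix $z$ with $y=\Im z\ge\eta/2$ and follow the characteristic ending at $(1,z)$. Put $P_+:=|z_r|^2Q=J/(2y_r^2)$ and $P_-:=P-P_+\ge0$. Lemma \ref{char}(1) gives $\dot P_-=P_-^2+P_+^2+2aQ\ge\frac12P^2+2aQ$. Hence
\begin{equation}\label{energy}
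\int_0^1(P^2+aQ)\,dr\le2P_1(z)=2\Psi_1(z)/y^2\le2/y.
\end{equation}
By Lemma \ref{odd}, $H_1^N(z)-H_1(z)=M_1(z)+E(z)$, where $M(z)$ is a martingale and
$$E(z)=\int_0^1\Bigl(\bigl(-D_r'+\frac1{2nz_r}\bigr)(H_r^N)'+b\,(H_r^N)''\Bigr)(z_r)\,dr.$$
Both $E$ and $M_1$ are holomorphic in $z$. We have $|(H^N)'|\le P^N$ and $|(H^N)''|\le2P^N/y_r$. So (\ref{basic}), the Cauchy-Schwarz inequality and (\ref{energy}) give on $\Omega_0$
$$|E(z)|\le\frac{C\epsilon}y\int_0^1r^{-1/4}\Bigl(P+\frac{\epsilon r^{-1/4}}{y^2}\Bigr)dr\le C(\epsilon y^{-3/2}+\epsilon^2y^{-3}).$$
As $\epsilon\le\eta^{3/2}$, the integral of this bound over $y\ge\eta$ is at most $C\eta$.

We next estimate $M$ up to $\tau:=1\wedge\inf\{r:r^{1/4}\sd_r>\epsilon\}$. Since $|z^2-v^2|\ge y|z|$, integration by parts gives $|Q^N-Q|\le4\sd_r/(y_r^2|z_r|^2)$. The equation for $\dot y$ implies
$$\int_0^1\frac{a\,dr}{y_r^2|z_r|^2}\le\frac1{2y^2},\qquad\int_0^1\frac{P\,dr}{y_r^2}\le\frac1{2y^2}.$$
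By Cauchy-Schwarz and $a\le\kappa$, thus $\int_0^1ar^{-1/4}y_r^{-2}|z_r|^{-2}dr\le Cy^{-3}$. Together with Lemma \ref{odd}, (\ref{basic}) and (\ref{energy}) this yields
$$Ny^2\langle M\rangle_\tau\le C\bigl(\Psi_1(z)+\epsilon^2y^{-2}+\epsilon y^{-1}+\epsilon\bigr)\le C\bigl(\Psi_1(z)+\eta^{1/2}\bigr).$$
The trivial bounds $P^N\le y^{-2}$ and $Q^N\le y^{-4}$ also give $Ny^2\langle M\rangle_\tau\le Cy^{-2}$. As $\Psi_1\le y$, both bounds together show that $Ny^2\langle M\rangle_\tau\le C\psi(y)$, where $\psi(y):=\min(y^{1/2},y^{-2})$.

We now apply the Burkholder-Rosenthal inequality
$$\E|M_\tau|^p\le C\Bigl(\E\langle M\rangle_\tau^{p/2}+\E\sum_{r\le\tau}|M_r-M_{r-}|^p\Bigr).$$
The last expectation is at most $(C/(Ny))^{p-2}\E\langle M\rangle_\tau$. Since $p\ge6$, $(\Psi_1+\eta^{1/2})^2\le2(\Psi_1+\eta)$ and $N^{1-p/2}\le\eta$, we obtain
\begin{equation}\label{moment}
\E\bigl(1_{\Omega_0}|yM_1(z)|^p\bigr)\le CN^{-p/2}\bigl(\Psi_1(z)+\eta\bigr)\psi(y).
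\end{equation}

It remains to pass to the Kolmogorov distance. Choose a quantile $\gamma$ of $\rho_1:=U_1\rho_{N,0}$ for each multiple of $\eta$ in $]0,1[$. There are at most $1/\eta$ of them. The density of $\rho_1$ is at most $1$. So if $d_K(\rho_{N,1},\rho_1)\ge56\eta$, the interval of Lemma \ref{interval} contains some $[\gamma-6\eta,\gamma+6\eta]$. Splitting into even and odd parts and integrating vertically, we get on $\Omega_0$
\begin{align*}
d_K(\rho_{N,1},\rho_1)&\le56\eta+\max_\gamma\bigl|\Im(L_{\rho_{N,1}}-L_{\rho_1})(\gamma+i\eta)\bigr|\\
&\le C\eta+\int_\eta^\infty\max_\gamma|M_1(\gamma+iy)|\,dy.
\end{align*}
Let $O_y$ be the union of the discs with centers $\gamma+iy$ and radius $y/2$. Its area is at most $y^2/\eta$, and $\int_{O_y}\Psi_1\le\pi y^2$ because $\int_\R\Psi_1(v+iy)\,dv=\pi y$. By the subharmonicity of $|M_1|^p$ and (\ref{moment}),
$$\E\Bigl(1_{\Omega_0}\max_\gamma|yM_1(\gamma+iy)|^p\Bigr)\le\frac{CN^{-p/2}\psi(y)}{y^2}\int_{O_y}(\Psi_1+\eta)\le CN^{-p/2}\psi(y).$$
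As $\int_0^\infty\psi(y)^{1/p}y^{-1}dy<\infty$, Minkowski's inequality bounds the $L^p$-norm of the vertical integral on $\Omega_0$ by $CN^{-1/2}$. The complement of $\Omega_0$ contributes at most $1/N$. This proves the first claim. The second follows from it with $p=6$, the Borel-Cantelli lemma and Lemma \ref{exist}.
\end{proof}

We finally check that $N^{-1/2}$ cannot be improved. For $k<\infty$ and the start in $0$, the law of $\xi_t$ has a density which is invariant under all sign changes \cite{RV}. Hence $N\rho_{N,t}(]0,\infty[)$ is binomially distributed with parameters $N$ and $1/2$. As $U_t\delta_0$ is even, $\E\,d_K(\rho_{N,t},U_t\delta_0)\ge cN^{-1/2}$.

\end{document}
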